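\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Kac}{\mathrm{Kac}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Opext}{Opext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\cores}{cor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
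\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Splitting of the five-term exact sequence]{Splitting of the five-term exact sequence for Kac cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the differential and solve the extension problem in the five-term exact sequence for Kac cohomology of Galindo and Morales, for every matched pair of finite groups and every field. For semidirect products $G\rtimes F$ over $\mathbb{C}$, we prove that the sequence splits naturally if and only if the action lifts to a Schur cover of $G$. We classify the finite abelian groups $G$ for which the sequence splits for every action, and those for which the differential always vanishes. The two lists differ by the family $\Z/2^a\oplus(\Z/2)^2$. We also solve the same two classification problems for a fixed acting group $F$.
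\end{abstract}
\maketitle

\section{Introduction}

Many of the known semisimple Hopf algebras are \emph{abelian extensions}: extensions of a group algebra $kF$ by a function algebra $k^G$, for finite groups $F$ and $G$, see \cite{Kac,Masuoka}. Such an extension determines a matched pair, or equivalently an exact factorization $\Sigma=FG$. The extensions with a given matched pair form an abelian group $\Opext(kF,k^G)$, which is one of the \emph{Kac cohomology} groups of the pair.

Galindo and Morales \cite{GM} studied a spectral sequence converging to Kac cohomology. When $G$ is normal in $\Sigma$, they identified its second page and obtained the exact sequence
\begin{equation}\label{eq:five}
\begin{aligned}
0\to H^2(F,\widehat G)\to\Opext(kF,k^G)&\xrightarrow{\pi}\Der(F,H^2(G,k^\times))\\
&\xrightarrow{d_2}H^3(F,\widehat G)\to H^4_{\Kac}(k^\times),
\end{aligned}
\end{equation}
where $\widehat G=\Hom(G,k^\times)$, see \cite[Theorem 4.2]{GM}. To pass from \eqref{eq:five} to $\Opext(kF,k^G)$, one still has to find $d_2$ and solve an extension problem. The simplest possible outcome is
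\begin{equation}\label{eq:split}
\Opext(kF,k^G)\cong H^2(F,\widehat G)\oplus\Der(F,H^2(G,k^\times)).
\end{equation}

Over $\mathbb C$, formula \eqref{eq:split} is proved in \cite[Section 5]{GM} for $G$ abelian of odd order and for certain actions of $\Z/2$. The same section contains an example with $G=(\Z/2)^4$ and $d_2\neq0$. Recently, Galindo and Mora \cite{GMo} proved \eqref{eq:split} for permutation modules over $\Z/n$, and described the obstruction to realizing a derivation by an algebra-split extension. Earlier work on semidirect products includes \cite{Mastnak} and, for $F$ of prime order, \cite{Krop}.

In this paper, we first identify the terms of the five-term sequence for an arbitrary matched pair and an arbitrary field, and we give formulas for both $\Opext(kF,k^G)$ and $d_2$ (Theorem \ref{thm:general}). In general these use Hochschild relative cochains. For semidirect products they use ordinary cochains of $F$ (Theorem \ref{thm:cover}). We then take $k$ algebraically closed of characteristic zero and prove that $\pi$ has a natural section exactly when the action lifts to a Schur cover of $G$ (Theorem \ref{thm:schur}). The splittings for odd order and for permutation modules are special cases.

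Our main results give the exact range of \eqref{eq:split} when $G$ is an abelian group $V$. The formula holds for every finite group acting on $V$ if and only if the Sylow $2$-subgroup $V_2$ is
\[
\text{cyclic},\qquad (\Z/2)^2,\qquad\text{or}\qquad \Z/2^a\oplus\Z/2^b\ \text{ with }a>b\geq1 .
\]
The differential $d_2$ vanishes for every action if and only if $V_2$ is in this list or $V_2\cong\Z/2^a\oplus(\Z/2)^2$ (Theorem \ref{thm:V}). If instead $F$ is fixed, then \eqref{eq:split} holds for all $V$ if and only if $4\nmid|F|$, and $d_2=0$ for all $V$ if and only if $F$ has no subgroup isomorphic to $(\Z/2)^2$ (Theorem \ref{thm:F}). For non-abelian $G$, no non-trivial $F$ forces $d_2$ to vanish (Proposition \ref{prop:onto}).

Several of the ideas we use have precedents. The description of the second differential of a split extension by a characteristic class is due to Charlap and Vasquez \cite{CV}, and quadratic functions enter this description for lattices, see \cite{PS}. Our obstructions are related to the non-splitting theorems for automorphism groups of extraspecial groups and for Clifford groups \cite{Griess,KT,GalindoCl}. In particular, Lemma \ref{lem:homocyclic} rests on a form of the non-splitting theorem of Korbel\'a\v{r} and Tolar \cite{KT}, for which we include a short proof.

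The paper is organized as follows. Section \ref{sec:prelim} fixes notation and recalls the Kac complex. Section \ref{sec:general} treats arbitrary matched pairs. Section \ref{sec:semidirect} treats semidirect products and proves the splitting criterion. Section \ref{sec:comp} contains the two classifications.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cohomology of groups}
Cochains are normalized and coefficient groups are written additively. We put $\TT=\mathbb Q/\Z$ and identify $\FF_2$ with $\frac12\Z/\Z\subset\TT$. Homology is integral unless coefficients are displayed, so that $H^n(K,\TT)=\Hom(H_n(K),\TT)$. We write $\Lambda(K)=H^2(K,\TT)$. If $V$ is abelian, then $H_2(V)=\wedge^2V$, and the commutator pairing identifies $\Lambda(V)$ with the group of alternating forms on $V$. For standard facts on transfer, Tate cohomology and periodicity we refer to \cite{Brown}.

A \emph{Schur cover} of a finite group $K$ is a central extension $1\to Z\to E\to K\to1$ whose associated map $H_2(K)\to Z$ is bijective. Equivalently, $Z\subseteq[E,E]$ and $|Z|=|H_2(K)|$.

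\subsection{Maps of cochain complexes}
Let $r:X^*\to Y^*$ be a map of cochain complexes concentrated in degrees $\geq1$. Define
\[
\cO(r)=\frac{\{(\sigma,\tau)\in X^2\times Y^1:\ \delta\sigma=0,\ r\sigma=\delta\tau\}}{\{(\delta b,rb):\ b\in X^1\}}.
\]

\begin{lemma}\label{lem:cone}
There is an exact sequence, natural in $r$,
\[
0\to H^2(\Ker r)\to\cO(r)\xrightarrow{\pi}H^1(\Coker r)\xrightarrow{d_2}H^3(\Ker r).
\]
The first map is $\sigma\mapsto(\sigma,0)$. The others are $\pi(\sigma,\tau)=\bar\tau$ and $d_2(\bar\tau)=[\delta\sigma]$, where $\sigma$ is any cochain with $r\sigma=\delta\tau$.
\end{lemma}
\begin{proof}
If $(\sigma,0)=(\delta b,rb)$, then $b\in\Ker r$, so the first map is injective. There are no coboundaries in degree one, so $\pi(\sigma,\tau)=0$ means that $\tau=rb$. In that case $(\sigma,\tau)$ is equivalent to $(\sigma-\delta b,0)$. Finally, $[\delta\sigma]$ does not depend on the choices. It vanishes exactly when $\sigma$ can be made a cocycle by adding an element of $\Ker r$.
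\end{proof}

For a map of $F$-modules $r:U^0\to U^1$, we denote by $\cO(F,r)$ the group attached to $C^{\geq1}(F,U^0)\to C^{\geq1}(F,U^1)$. The lemma then reads
\begin{equation}\label{eq:cone}
0\to H^2(F,\Ker r)\to\cO(F,r)\xrightarrow{\pi}\Der(F,\Coker r)\xrightarrow{d_2}H^3(F,\Ker r).
\end{equation}
Here $d_2$ factors through $H^1(F,\Coker r)$. On that group it is the composite of the two connecting maps of $0\to\Ker r\to U^0\to U^1\to\Coker r\to0$.

\subsection{Matched pairs and Kac cohomology}
Let $\Sigma=FG$ be a finite group with $F\cap G=1$, and let $A$ be a trivial $\Sigma$-module. Let $P_*$ be the normalized standard complex of the $\Sigma$-set $\Sigma/G$. Thus $P_p$ is $\Z[(\Sigma/G)^{p+1}]$ modulo the tuples with two equal consecutive entries. Let $Q_*$ be the analogous complex for $\Sigma/F$. Each $P_p\otimes Q_q$ is a free $\Sigma$-module, and the double complex
\[
K^{p,q}=\Hom_\Sigma(P_p\otimes Q_q,A),\qquad p,q\geq0,
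\]
computes $H^*(\Sigma,A)$. The \emph{Kac complex} is the subcomplex where $p,q\geq1$. We denote its cohomology in total degree $n=p+q$ by $H^n_{\Kac}(A)$.

We use two known facts, see \cite{Masuoka} and \cite[Section 3]{GM}. First,
\[
\Opext(kF,k^G)\cong H^3_{\Kac}(k^\times)
\]
for every field $k$. Second, the inclusion of complexes induces maps $\kappa$ which fit into Kac's long exact sequence
\begin{equation}\label{eq:kac}
\cdots\to H^n_{\Kac}(A)\xrightarrow{\kappa}H^n(\Sigma,A)\to H^n(F,A)\oplus H^n(G,A)\to H^{n+1}_{\Kac}(A)\to\cdots
\end{equation}
for $n\geq1$.

\begin{remark}\label{rem:fields}
The Kac complex has the form $\Hom(K_*,A)$, where $K_*$ is a complex of finitely generated free abelian groups. Its homology groups $H_n$ are finite, by \eqref{eq:kac} with $A=\mathbb Q$. Hence $H_n$ is dual to $H^n_{\Kac}(\TT)$, and
\[
\Opext(kF,k^G)\cong\Hom(H_3,k^\times)\oplus\Ext(H_2,k^\times).
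\]
So computations with coefficients in $\TT$ determine $\Opext(kF,k^G)$ over all fields. If $k$ is algebraically closed of characteristic zero, we may simply replace $k^\times$ by its torsion subgroup $\TT$.
\end{remark}

\section{The five-term exact sequence for an arbitrary matched pair}\label{sec:general}

In this section $k$ is any field, $A=k^\times$, and neither factor of $\Sigma$ is assumed to be normal. For a $\Sigma$-module $N$, the complex $C^*(N)=\Hom_\Sigma(P_*,N)$ computes the Hochschild relative cohomology $H^*(\Sigma,G;N)$. The place of $\widehat G$ is taken by the $\Sigma$-module of functions modulo constants
\[
M=\Map(\Sigma/F,A)/A .
\]
For $x\in\Sigma$ put $G_x=G\cap xGx^{-1}$. Let $\cD$ be the group of families $(c_x)_{x\in\Sigma}$, with $c_x\in H^2(G_x,A)$, such that
\[
c_x=0\ \text{ for }x\in G,\qquad c_{xy}=c_x+x\cdot c_y\ \text{ on }G_x\cap G_{xy}\ \text{ for }x,y\in\Sigma.
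\]

\begin{theorem}\label{thm:general}
For every matched pair there is an exact sequence
\begin{equation}\label{eq:fivegeneral}
0\to H^2(\Sigma,G;M)\to\Opext(kF,k^G)\to\cD\xrightarrow{d_2}H^3(\Sigma,G;M)\to H^4_{\Kac}(A).
\end{equation}
Let $N\supseteq M$ be any $\Sigma$-module such that $H^1(G_x,M)\to H^1(G_x,N)$ is zero for all $x\notin G$, and let $r_N:C^{\geq1}(N)\to C^{\geq1}(N/M)$ be the natural map. Then $\Opext(kF,k^G)\cong\cO(r_N)$, and the first four terms of \eqref{eq:fivegeneral} are, up to signs, the sequence of Lemma \ref{lem:cone} for $r_N$.
\end{theorem}
\begin{proof}
As in \cite[Section 4]{GM}, filter the Kac complex by $p$. Let $J=\Ker(Q_0\to\Z)$, so that $M=\Hom(J,A)$. Since $P_p\otimes Q_*$ is a free resolution of $P_p$, we have
\[
E_1^{p,1}=\Hom_\Sigma(P_p\otimes J,A)=C^p(M),\qquad
E_1^{p,2}=\Ext^2_\Sigma(P_p,A)\cong\Ext^1_\Sigma(P_p,M)
\]
for $p\geq1$. Therefore $E_2^{p,1}=H^p(\Sigma,G;M)$ for $p\geq2$.

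By Shapiro's lemma, an element of $E_1^{1,2}$ is an equivariant family of classes $c(a,b)\in H^2(\Sigma_a\cap\Sigma_b,A)$ with $c(a,a)=0$. Here $a,b\in\Sigma/G$, and $\Sigma_a$ is the stabilizer of $a$. The family lies in $E_2^{1,2}$ if and only if $c(a,a'')=c(a,a')+c(a',a'')$ on the stabilizer of each triple $(a,a',a'')$. The formula $c_x=c(G,xG)$ identifies $E_2^{1,2}$ with $\cD$. Its inverse $c(xG,yG)=x\cdot c_{x^{-1}y}$ is well defined, because the equations of $\cD$ give $c_{xg}=c_x$ and $c_{gx}=g\cdot c_x$ for $g\in G$. The spectral sequence lives in the quadrant $p,q\geq1$, and \eqref{eq:fivegeneral} is its exact sequence of low-degree terms.

Now let $N$ be as in the statement. We have $\Ker r_N=C^{\geq1}(M)$. The connecting map identifies $\Coker r_N$ in degree $p$ with the kernel of $\Ext^1_\Sigma(P_p,M)\to\Ext^1_\Sigma(P_p,N)$. For $p=1$ this is the whole group, by Shapiro's lemma and the hypothesis. Hence $H^1(\Coker r_N)=E_2^{1,2}$.

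By the five lemma, a map between two such modules which is the identity on $M$ induces an isomorphism between their sequences in Lemma \ref{lem:cone}. Any two such modules map to a third, namely their pushout along $M$. So it suffices to treat $N_0=\Hom(Q_1,A)$, which satisfies the hypothesis because $Q_1$ is free over $G$. In this case $N_0/M$ is the kernel of $\Hom(Q_2,A)\to\Hom(Q_3,A)$. Up to signs, the numerator and denominator of $\cO(r_{N_0})$ are then the cocycles and coboundaries of degree three in the Kac complex, and the maps of Lemma \ref{lem:cone} are those of the spectral sequence.
\end{proof}

If $G$ is normal, then $C^*(M)=C^*(F,M^G)$, $M^G\cong\Hom(G,A)$ and $\cD=\Der(F,H^2(G,A))$. In that case \eqref{eq:fivegeneral} is \eqref{eq:five}.

\section{Semidirect products and Schur covers}\label{sec:semidirect}

From now on $\Sigma=G\rtimes F$. Then $K^{p,q}=C^p(F,C^q(G,A))$, so
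\[
H^3_{\Kac}(A)=\cO(F,\partial),\qquad\text{where }\ \partial:C^1(G,A)\to Z^2(G,A)
\]
is the coboundary map. We denote this group by $\cO(F,G;A)$. The first four terms of \eqref{eq:five} are the sequence \eqref{eq:cone} for $\partial$, and they are natural in $F$, $G$ and $A$. Our aim is to replace $\partial$ by a map between groups of characters.

\subsection{Equivariant central extensions}
Let $1\to Z\to E\to G\to1$ be a central extension on which $F$ acts, inducing the given action on $G$. Consider the restriction map
\[
r_E:\Hom(E,A)\to\Hom(Z,A).
\]
Its kernel is $\Hom(G,A)$, and the transgression embeds its cokernel in $H^2(G,A)$.

\begin{theorem}\label{thm:cover}
Let $k$ be any field and $A=k^\times$. The sequence \eqref{eq:cone} for $r_E$ maps to the sequence \eqref{eq:five}, by the identity on $H^*(F,\Hom(G,A))$ and by the transgression on derivations. If the transgression $\Hom(Z,A)\to H^2(G,A)$ is onto, then
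\[
\Opext(kF,k^G)\cong\cO(F,r_E).
\]
An extension $E$ with this property exists for every action of $F$ on $G$.
\end{theorem}
\begin{proof}
Let $C$ be the $F$-module of functions $f:E\to A$ with $f(ze)=f(z)+f(e)$ for all $z\in Z$ and $e\in E$. For $f\in C$, the coboundary $\partial f$ descends to $G$. We obtain a map
\[
r':C\to Z^2(G,A)\oplus\Hom(Z,A),\qquad f\mapsto(\partial f,f|_Z),
\]
which contains both $\partial$ and $r_E$ as subcomplexes.

The restriction $C\to\Hom(Z,A)$ is onto with kernel $C^1(G,A)$. Hence the inclusion of $\partial$ in $r'$ is bijective on kernels and cokernels, and $\cO(F,\partial)\cong\cO(F,r')$. The inclusion of $r_E$ is the identity on kernels. On cokernels it sends $\chi$ to $-[\partial f]$, where $f|_Z=\chi$, and this is the class of the pushout of $E$ along $\chi$. This proves the first assertion. The second follows from the five lemma.

For the last one, let $\Phi$ be the free group on the $F$-set $G$, let $R=\Ker(\Phi\to G)$, and take $E=\Phi/[\Phi,R]$. This group maps over $G$ to every central extension of $G$, so its transgression is onto.
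\end{proof}

\emph{In the rest of the paper $k$ is algebraically closed of characteristic zero.} Following Remark \ref{rem:fields}, we take $A=\TT$ and write $\widehat G=\Hom(G,\TT)$ and $\cO(F,G)=\cO(F,G;\TT)$. We first show that $d_2$ can be as large as possible.

\begin{proposition}\label{prop:onto}
For every finite group $F$ and every finite $F$-module $U$, there is a finite group $G$ with an action of $F$ such that $\widehat G\cong U$ and $d_2$ is onto. In particular, every non-trivial $F$ has an action with $d_2\neq0$.
\end{proposition}
\begin{proof}
Choose $n\geq2$ with $nU=0$, and an exact sequence $0\to U\to U^0\xrightarrow{r}U^1$ with $U^i=\Map(F,(\Z/n)^{j_i})$. Let $f:Z\to B$ be the dual of $r$. Take a prime $q>3$ with $q\equiv1\pmod n$. As an $F$-module, $Z$ is isomorphic to the centre of the perfect group $S=\Map(F,\SL_n(\FF_q)^{j_1})$. Embed $Z$ in $E=S\times B$ as the graph of $f$, and put $G=E/Z$. Then $r_E=r$.

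The modules $U^i$ are coinduced, so the composite of connecting maps $H^1(F,\Coker r)\to H^3(F,U)$ is bijective. By Theorem \ref{thm:cover}, $d_2$ is onto. For the last assertion, take for $U$ the module coinduced from the trivial module $\Z/p$ of a subgroup of prime order $p$.
\end{proof}

\subsection{The splitting criterion}
Let a finite group $\Gamma$ act on a finite group $K$. We say that the action \emph{lifts to a Schur cover} if it is induced by an action of $\Gamma$ on some Schur cover of $K$.

Let $B(K)$ be the part in positive degrees of the normalized bar complex computing $H_*(K)$. Let $B_{\leq2}(K)$ be its truncation $B_2/\partial B_3\to B_1$. We regard both as objects of the derived category $D(\Z\Gamma)$, where $U[n]$ denotes a module $U$ placed in homological degree $n$. A complex is \emph{formal} if it is isomorphic in $D(\Z\Gamma)$ to the sum of its shifted homology groups.

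For a bounded complex $\mathcal U$ of $\Gamma$-modules, the hypercohomology $\mathbb H^*(K\rtimes\Gamma,\mathcal U)$ is computed by $C^*(\Gamma,\Hom(\Z\oplus B(K),\mathcal U))$. Since $B(K)$ is $\Z$-free, there is a natural isomorphism
\begin{equation}\label{eq:derived}
\Hom_{D(\Z\Gamma)}(B(K),\mathcal U[2])\cong\Ker\big(\mathbb H^2(K\rtimes\Gamma,\mathcal U)\to\mathbb H^2(\Gamma,\mathcal U)\big).
\end{equation}

\begin{lemma}\label{lem:formal}
The action of $\Gamma$ on $K$ lifts to a Schur cover if and only if $B_{\leq2}(K)$ is formal.
\end{lemma}
\begin{proof}
Let $Z$ be a $\Gamma$-module. By \eqref{eq:derived}, the morphisms $B(K)\to Z[2]$ classify the extensions of $K\rtimes\Gamma$ by $Z$ which split over $\Gamma$. These are the groups $E\rtimes\Gamma$, where $E$ is an equivariant central extension of $K$ by $Z$. The group $E$ is a Schur cover exactly when the morphism is bijective on $H_2$. Such a morphism exists, for some $Z$, exactly when $B_{\leq2}(K)$ is formal.
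\end{proof}

Fix an action of $\Gamma$ on $G$ and put $\Lambda=\Lambda(G)$. A \emph{group over} $\Gamma$ is a finite group $F$ with a homomorphism $x\mapsto\bar x$ to $\Gamma$, through which it acts on $G$. The group $\Lambda\rtimes\Gamma$ over $\Gamma$ has the \emph{universal derivation}
\[
\theta\in\Der(\Lambda\rtimes\Gamma,\Lambda),\qquad\theta(\omega,\gamma)=\omega .
\]
Every $d\in\Der(F,\Lambda)$ is the pullback of $\theta$ along the homomorphism $x\mapsto(d(x),\bar x)$. Therefore
\begin{equation}\label{eq:universal}
d_2=0\text{ for all }F\text{ over }\Gamma\iff\theta\text{ is in the image of }\pi .
\end{equation}

\begin{theorem}\label{thm:schur}
Let a finite group $\Gamma$ act on a finite group $G$. The following are equivalent:
\begin{itemize}
\item[(i)] The action lifts to a Schur cover of $G$.
\item[(ii)] The maps $\pi:\cO(F,G)\to\Der(F,\Lambda)$ have additive sections which are natural in the group $F$ over $\Gamma$.
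\end{itemize}
In this case $d_2=0$ and \eqref{eq:split} holds for every $F$ over $\Gamma$. If the action of $\Gamma$ on $\Lambda$ lifts to a Schur cover of $\Lambda$, then {\rm(i)} and {\rm(ii)} are also equivalent to $d_2(\theta)=0$.
\end{theorem}
\begin{proof}
For an equivariant Schur cover $E$, the map $r_E$ is zero and the transgression is bijective. By Theorem \ref{thm:cover}, $\tau\mapsto(0,\tau)$ is a natural additive section of $\pi$. So (i) implies (ii), and (ii) clearly implies $d_2=0$ and \eqref{eq:split}.

For the converses, suppose that $o\in\cO(\Lambda\rtimes\Gamma,G)$ satisfies $\pi(o)=\theta$. We may assume that $o|_\Gamma=0$, by subtracting the inflation of $o|_\Gamma$. Let $\cC$ be the complex $\partial:C^1(G,\TT)\to Z^2(G,\TT)$, in cohomological degrees $0$ and $1$. The element $o$ defines a class in $\mathbb H^2(\Lambda\rtimes\Gamma,\cC)$, and hence a morphism $B(\Lambda)\to\cC[2]$ by \eqref{eq:derived}. The complex $\cC[2]$ has homology $\widehat G$ in degree $2$, $\Lambda$ in degree $1$, and zero elsewhere. So this morphism factors through
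\[
\varphi:B_{\leq2}(\Lambda)\to\cC[2].
\]
Up to sign, $H_1(\varphi)$ is the restriction of $\pi(o)$ to $\Lambda$, which is the identity.

Assume (ii), and let $o$ be the image of $\theta$ under the section. By naturality $o|_\Gamma=0$. Let $p_1,p_2,m:(\Lambda\times\Lambda)\rtimes\Gamma\to\Lambda\rtimes\Gamma$ be induced by the projections and the sum. Since $m^*\theta=p_1^*\theta+p_2^*\theta$, we have $m^*o=p_1^*o+p_2^*o$. Evaluating the corresponding morphisms on $(\omega,0)\wedge(0,\omega')\in H_2(\Lambda\times\Lambda)$ gives $H_2(\varphi)(\omega\wedge\omega')=0$. Thus $H_2(\varphi)=0$. A morphism $H_2(\Lambda)[2]\to\cC[2]$ is determined by its effect on $H_2$. The triangle $H_2(\Lambda)[2]\to B_{\leq2}(\Lambda)\to\Lambda[1]$ therefore shows that $\varphi$ factors through a morphism
\[
\psi:\Lambda[1]\to\cC[2]
\]
which is bijective on $H_1$.

If instead $d_2(\theta)=0$ and the action on $\Lambda$ lifts, then $B_{\leq2}(\Lambda)$ is formal by Lemma \ref{lem:formal}. We obtain such a $\psi$ by restricting $\varphi$ to the summand $\Lambda[1]$.

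In both cases $\psi$ and the inclusion of $\widehat G[2]$ show that $\cC$ is formal. Up to a shift, $\cC=\Hom(B_{\leq2}(G),\TT)$. The complex $B_{\leq2}(G)$ has finite homology, so it is quasi-isomorphic to its double dual, and is therefore formal as well. Lemma \ref{lem:formal} gives (i).
\end{proof}

The next corollary contains, over our field $k$, \cite[Theorem 5.3]{GM} and the splitting for permutation modules of \cite{GMo}.

\begin{corollary}\label{cor:monomial}
Let $F$ act on a finite abelian group $V$. Suppose that $|V|$ is odd, or that $V$ is a direct sum of cyclic subgroups $V_i$ which are permuted by $F$. Then the action lifts to a Schur cover, and \eqref{eq:split} holds.
\end{corollary}
\begin{proof}
In the first case, take the central extension of $V$ by $\wedge^2V$ with the equivariant cocycle $\frac12v\wedge w$. In the second, let $E$ be the largest quotient of nilpotency class at most two of the free product of the $V_i$. The group $F$ acts on $E$, and the commutator map $\wedge^2V\to[E,E]$ is onto. It is injective because $E$ maps to the central extension with cocycle $\sum_{i<j}v_i\wedge w_j$, whose commutator pairing is $v\wedge w$.
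\end{proof}

\section{Computations for abelian groups}\label{sec:comp}

In this section $G=V$ is a finite abelian group. Since $\widehat V$ and $\Lambda(V)$ are the sums of the corresponding groups for the Sylow subgroups of $V$, so is the sequence \eqref{eq:cone} for $\partial$. By Corollary \ref{cor:monomial}, only the Sylow $2$-subgroup $V_2$ needs attention.

\begin{remark}\label{rem:count}
Suppose that \eqref{eq:split} holds as an abstract isomorphism of finite groups. Counting elements shows that $d_2=0$. Counting elements killed by $2$ shows that every derivation killed by $2$ has a preimage under $\pi$ which is killed by $2$.
\end{remark}

\subsection{Groups of rank two}

\begin{lemma}\label{lem:ranktwo}
Let $V=\Z/m\oplus\Z/n$, where $m>n\geq2$ are powers of $2$. The action of $\Aut(V)$ lifts to a Schur cover of $V$.
\end{lemma}
\begin{proof}
Let $R$ be the ring of $2$-adic integers. Put $L=R^2$ and $L'=mR\oplus nR$, so that $V=L/L'$. Let $\widetilde\Gamma$ be the stabilizer of $L'$ in $\GL_2(R)$. Every automorphism of $V$ lifts to an endomorphism of $L$, which is invertible because $L'\subseteq2L$. Hence $\widetilde\Gamma\to\Aut(V)$ is onto. For $g\in\widetilde\Gamma$ the entry $g_{12}$ is even, so $g_{11}$ and $g_{22}$ are odd.

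Put $\langle v,w\rangle=v_1w_2-v_2w_1$ and $q(v)=(v_1+1)v_2$. Modulo $2$ we have $q(v+w)\equiv q(v)+q(w)+\langle v,w\rangle$, and $q(gv)\equiv q(v)$ for $g\in\widetilde\Gamma$. Therefore
\[
H=\{(v,c)\in L\times\tfrac12R:\ 2c\equiv q(v)\bmod 2\}
\]
is a group with an action of $\widetilde\Gamma$, under the rules
\[
(v,c)(w,c')=(v+w,\ c+c'+\tfrac12\langle v,w\rangle),\qquad g(v,c)=(gv,\ \det(g)c).
\]
The commutator of $(v,c)$ and $(w,c')$ is $(0,\langle v,w\rangle)$. Let
\[
N=\{(v,c):\ v\in L',\ c\in\tfrac12v_2+nR\}\subseteq H.
\]
This is a subgroup because $\frac12\langle L',L'\rangle\subseteq nR$. It is normal because $\langle L,L'\rangle\subseteq nR$. It is stable under $\widetilde\Gamma$ because, for $v\in L'$,
\[
\tfrac12(gv)_2-\tfrac12\det(g)v_2=\tfrac12g_{21}v_1+\tfrac12(g_{22}-\det g)v_2\in nR .
\]
The group $E=H/N$ is a central extension of $V$ by $R/nR=[E,E]$. Since $|\wedge^2V|=n$, it is a Schur cover.

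It remains to see that an element $g=1+h$ of $\widetilde\Gamma$ acting trivially on $V$ acts trivially on $E$. The first row of $h$ is divisible by $m$, and the second has the form $(ns,nt)$. Thus $\det g\equiv1+nt\pmod m$. We have $g(v,c)\cdot(v,c)^{-1}=(hv,c')$ with $c'=(\det g-1)c+\frac12\langle v,hv\rangle$. Since $2n\mid m$, computing modulo $nR$ gives
\[
c'-\tfrac12(hv)_2\equiv\tfrac n2\big(t\,q(v)+(v_1-1)(sv_1+tv_2)\big)=\tfrac n2\big(2tv_1v_2+sv_1(v_1-1)\big)\equiv0 .
\]
So $(hv,c')\in N$, as required.
\end{proof}

For the negative results we use the following setting. Let $\Gamma=\Aut(V)$, $\Lambda=\Lambda(V)$ and $F=\Lambda\rtimes\Gamma$, so that $\Sigma=(\Lambda\times V)\rtimes\Gamma$. Suppose that $o\in\cO(F,V)$ satisfies $\pi(o)=\theta$, and put $u=\kappa(o)\in H^3(\Sigma,\TT)$. Evaluating a representative $(\sigma,\tau)$ of $o$ on the cycle $[\omega]\otimes([v|w]-[w|v])$ of $\Lambda\times V$ gives
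\begin{equation}\label{eq:torus}
u\big([\omega]\times(v\wedge w)\big)=\pm\omega(v,w)\qquad(\omega\in\Lambda,\ v,w\in V).
\end{equation}
Here $\times$ is the cross product in homology, and the sign depends only on conventions.

\begin{lemma}\label{lem:homocyclic}
If $V=(\Z/n)^2$ with $4\mid n$, then $d_2(\theta)\neq0$.
\end{lemma}
\begin{proof}
Suppose that $o$ exists, and let $\omega$ generate $\Lambda$. The group $\SL_2(\Z/n)$ acts trivially on $\Lambda$. Hence $z\mapsto u([\omega]\times z)$ is a class in $H^2(V\rtimes\SL_2(\Z/n),\TT)$. In the corresponding central extension, let $\widetilde V$ be the preimage of $V$, written multiplicatively. By \eqref{eq:torus} its commutator pairing is $\pm\omega$. Conjugation gives an action of $\SL_2(\Z/n)$ on $\widetilde V$ which fixes the scalars.

Let $t$ be given by $te_1=e_1+e_2$ and $te_2=e_2$, and let $\iota=-1\in\SL_2(\Z/n)$. Choose a lift $x$ of $e_1$ and put $y=x^{-1}t(x)$, a lift of $e_2$. Then $t(y)=\alpha y$ and $\iota(y)=\gamma y^{-1}$ for some scalars $\alpha,\gamma$. The equation $t\iota(y)=\iota t(y)$ gives $\alpha^2=1$.

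The element $x^n$ is a scalar and $[x,y]$ has order $n$. Thus $x^n=t(x^n)=(xy)^n=-x^ny^n$, so $y^n=-1$. Since $n(n-1)/2$ is even, we get
\[
x=t^n(x)=xy^n\alpha^{n(n-1)/2}=-x,
\]
a contradiction.
\end{proof}

\subsection{Groups of rank at least three}

\begin{lemma}\label{lem:highrank}
Let $V=\bigoplus_{i=1}^r\Z/2^{a_i}$ with $r\geq3$ and $a_1\geq\dots\geq a_r\geq1$. If $o\in\cO(\Lambda\rtimes\Aut(V),V)$ satisfies $\pi(o)=\theta$, then $r=3$, $a_2=1$ and $2o\neq0$.
\end{lemma}
\begin{proof}
The subgroup $\Lambda_2=\{\omega\in\Lambda:2\omega=0\}$ consists of the alternating $\FF_2$-valued forms on $V/2V$. We will refine these forms to quadratic forms in an equivariant way.

Let $S=V\rtimes\langle\iota\rangle$, where $\iota$ has order two and acts by $-1$. Given $e\in H^2(S,\FF_2)$, choose lifts $\tilde v,\tilde\iota$ in the corresponding central extension and put
\[
q_e(v)=\tilde v\,\tilde\iota\,\tilde v\,\tilde\iota^{-1}\in\FF_2 .
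\]
This does not depend on the lifts, and it is additive in $e$. The polarization $q_e(v+w)+q_e(v)+q_e(w)$ is the commutator pairing of $e$ on $V$. It follows that $q_e(v+2w)=q_e(v)$, so $q_e$ is a quadratic form on $V/2V$.

The element $-1\in\Gamma$ is central and acts trivially on $\Lambda$. Sending $\iota$ to $-1$ gives a homomorphism $\Lambda\times S\to\Sigma$, which intertwines the natural action of $\Gamma$ with conjugation. The pullback of $u$, still denoted by $u$, is therefore $\Gamma$-invariant. For $\omega\in\Lambda_2$, let $\eta_\omega\in H_2(\Lambda,\FF_2)$ be the image of the generator of $H_2(\Z/2,\FF_2)$ under the homomorphism $1\mapsto\omega$. Let $\beta:H_j(-,\FF_2)\to H_{j-1}(-)$ be the Bockstein map. Define $e_\omega\in H^2(S,\FF_2)$ by
\[
e_\omega(z)=u\big(\beta(\eta_\omega\times z)\big),\qquad z\in H_2(S,\FF_2),
\]
and put $q_\omega=q_{e_\omega}$. If $z$ is the reduction of an integral class $z_0$, then $\beta(\eta_\omega\times z)=[\omega]\times z_0$. By \eqref{eq:torus} and the invariance of $u$,
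\begin{equation}\label{eq:q}
q_\omega\text{ has polarization }\omega,\qquad q_{\gamma^*\omega}=\gamma^*q_\omega\ \text{ for all }\gamma\in\Gamma .
\end{equation}

Let $x_1,\dots,x_r$ be the coordinates on $V/2V$, and let $\omega_{ij}$ be the polarization of $x_ix_j$. For $i<j$, let $t_{ij}\in\Gamma$ add the $i$-th coordinate to the $j$-th. This is well defined because $a_i\geq a_j$. Recall that two quadratic forms over $\FF_2$ with the same polarization differ by a linear form.

Suppose that $r\geq4$, and take $\omega=\omega_{14}+\omega_{23}$. Write $q_\omega=x_1x_4+x_2x_3+\sum\ell_ix_i$. The form $\omega$ is fixed by $t_{14}$, $t_{23}$ and $t_{13}t_{24}$, so $q_\omega$ is fixed by them too. The first two force $\ell_4=\ell_3=1$. But then the third adds $x_1+x_2$ to $q_\omega$. This contradiction shows that $r=3$.

Now suppose that $a_2\geq2$ or $2o=0$. We claim that there is a family satisfying \eqref{eq:q} and
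\begin{equation}\label{eq:additive}
q_{\omega_{23}+\omega_{12}}=q_{\omega_{23}}+q_{\omega_{12}} .
\end{equation}
The formula for the diagonal of $\Z/2$ in mod $2$ homology gives $\eta_{\omega+\omega'}=\eta_\omega+\eta_{\omega'}+\bar\omega\cdot\bar\omega'$. The last term is the Pontryagin product of the classes of $\omega,\omega'$ in $H_1(\Lambda,\FF_2)=\Lambda/2\Lambda$. If $a_2\geq2$, then $\omega_{12}\in2\Lambda$, and \eqref{eq:additive} follows. If $2o=0$, then $u$ is the image of a class $\bar u\in H^3(\Sigma,\FF_2)$. In this case we use instead the classes $e_\omega(z)=\bar u(\bar\omega\times z)$. They are additive in $\omega$, and they yield \eqref{eq:q} for the same reasons as before. This proves the claim.

Invariance under $t_{12}$ forces the linear term $x_2$ to occur in $q_{\omega_{12}}$. Invariance under $t_{23}$ forces the linear term $x_3$ to occur in $q_{\omega_{23}}$. Since $t_{13}^*\omega_{23}=\omega_{23}+\omega_{12}$, equation \eqref{eq:additive} gives
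\[
q_{\omega_{12}}=t_{13}^*q_{\omega_{23}}+q_{\omega_{23}}=x_1x_2+x_1 .
\]
The linear term $x_2$ does not occur here, a contradiction.
\end{proof}

The case left open by Lemma \ref{lem:highrank} does occur. To construct the extension, we use the fact that the Stiefel--Whitney class $w_4\in H^4(B\mathrm{Spin},\FF_2)$ is the reduction of an integral class \cite{Thomas}. Thus, if a virtual real representation has $w_1=w_2=0$, its class $w_4$ has an integral lift.

\begin{proposition}\label{prop:exceptional}
If $V=\Z/2^a\oplus(\Z/2)^2$ with $a\geq1$, then $d_2=0$ for every finite group acting on $V$.
\end{proposition}
\begin{proof}
The inflation $\Lambda(V/2V)\to\Lambda(V)$ is bijective. By naturality we may therefore assume that $V=\FF_2^3$. Let $\Gamma=\GL_3(\FF_2)$, and let $F=V\rtimes\Gamma$ act on $V$ through $\Gamma$. Then $\Sigma=(V\oplus V)\rtimes\Gamma$. We write its elements as $(v,w,\gamma)$, with $F$ given by $v=0$. The subgroup $F'$ given by $w=0$ is a second copy of $F$, and it contains $G=V$.

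Let $\rho$ be the real permutation representation of $V\rtimes\Gamma$ on the affine space $V$. Pulling it back along four homomorphisms, we form the virtual representation
\[
\nu=\rho(v+w,\gamma)-\rho(v,\gamma)-\rho(w,\gamma)+\rho(0,\gamma)
\]
of $\Sigma$. It restricts to zero on $F$ and on $F'$.

Since $\Sigma$ is perfect, $w_1(\nu)=0$. The central extension of $\Sigma$ with class $w_2(\nu)$ splits over $F$ and over $F'$. The two splittings agree on $\Gamma$, because $\Gamma$ is perfect. The commutator pairing between the two copies of $V$ is a $\Gamma$-invariant bilinear form, and it vanishes because the simple module $V$ is not self-dual. So the two splittings combine to a splitting over $\Sigma$, and $w_2(\nu)=0$.

Choose $\lambda\in H^4(\Sigma,\Z)$ reducing to $w_4(\nu)$. Let $p$ and $p'$ be the commuting idempotent endomorphisms of $\Sigma$ which set $v=0$ and $w=0$, respectively. Both kill $\nu$. Replacing $\lambda$ by $(1-p^*)(1-p'^*)\lambda$, we may assume that $\lambda$ vanishes on $F$ and $F'$. Let $u\in H^3(\Sigma,\TT)$ correspond to $\lambda$ under the Bockstein isomorphism. By \eqref{eq:kac}, $u=\kappa(o)$ for some $o\in\cO(F,V)$.

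We claim that the derivation $d=\pi(o)$ does not vanish on the subgroup $C\cong\Z/2$ generated by $(0,e_1,1)$. Write $H^*(V\times C,\FF_2)=\FF_2[x,y,z,t]$. If $d|_C=0$, then $o|_C$ comes from $H^2(C,\widehat V)$. Hence $u|_{V\times C}$ is the image of $\chi t^2$, for a linear form $\chi$ in $x,y,z$. It follows that
\[
w_4(\nu)|_{V\times C}=\Sq^1(\chi t^2)=\chi^2t^2 .
\]
On the other hand, $\rho|_V$ is the regular representation. Its total Stiefel--Whitney class is $\prod_{\ell\in V^*}(1+\ell)=1+D+(\text{terms of degree}>4)$, where $D$ is the Dickson invariant
\[
D=x^4+y^4+z^4+x^2y^2+x^2z^2+y^2z^2+xyz(x+y+z).
\]
Therefore
\begin{align*}
w_4(\nu)|_{V\times C}&=D(x+t,y,z)+D(x,y,z)+D(t,0,0)\\
&=t^2(y^2+yz+z^2)+t\,yz(y+z).
\end{align*}
This is not of the form $\chi^2t^2$, which proves the claim.

The restriction of $d$ to the normal subgroup $V$ of $F$ is thus a non-zero $\Gamma$-equivariant homomorphism $j:V\to\Lambda$. It is bijective, since $V$ is simple and $|\Lambda|=8$. Subtracting from $o$ the inflation of $o|_\Gamma$, we get $d(w,\gamma)=j(w)$. The isomorphism $F\cong\Lambda\rtimes\Gamma$ induced by $j$ identifies $d$ with $\theta$. Now apply \eqref{eq:universal}.
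\end{proof}

\begin{theorem}\label{thm:V}
Let $V$ be a finite abelian group with Sylow $2$-subgroup $V_2$. The following are equivalent:
\begin{itemize}
\item[(i)] For every action of a finite group $F$ on $V$,
\[\Opext(kF,k^V)\cong H^2(F,\widehat V)\oplus\Der(F,H^2(V,k^\times)).\]
\item[(ii)] The action of $\Aut(V)$ lifts to a Schur cover of $V$.
\item[(iii)] $V_2$ is cyclic (possibly trivial), or $V_2\cong(\Z/2)^2$, or $V_2\cong\Z/2^a\oplus\Z/2^b$ with $a>b\geq1$.
\end{itemize}
Moreover, $d_2=0$ for every action of a finite group on $V$ if and only if {\rm(iii)} holds or $V_2\cong\Z/2^a\oplus(\Z/2)^2$ for some $a\geq1$.
\end{theorem}
\begin{proof}
Assume (iii). A cyclic group is its own Schur cover. For $(\Z/2)^2$, the action of $S_3$ lifts to the quaternion group of order $8$, whose automorphism group is $(\Z/2)^2\rtimes S_3$. The third case is Lemma \ref{lem:ranktwo}. Taking the product with the cover of the odd part of $V$ from Corollary \ref{cor:monomial}, we obtain (ii). By Theorem \ref{thm:schur}, (ii) implies (i) and the vanishing of $d_2$.

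For the remaining assertions we may assume that $V=V_2$. Proposition \ref{prop:exceptional} gives $d_2=0$ for the additional family. Conversely, if $d_2$ always vanishes, Lemmas \ref{lem:homocyclic} and \ref{lem:highrank} leave only the groups in (iii) and this family.

Finally, assume (i). By Remark \ref{rem:count}, $d_2$ always vanishes. If $V$ were in the additional family, then $2\theta=0$. The same remark would give a preimage of $\theta$ killed by $2$, contrary to Lemma \ref{lem:highrank}. So (iii) holds.
\end{proof}

\subsection{A fixed acting group}
We begin with one example for each group of order four.

\begin{example}\label{ex:cyclic}
For an elementary abelian $2$-group $V$, the group $H^2(V,\FF_2)$ is the space of quadratic forms on $V$. Polarization gives a natural exact sequence
\begin{equation}\label{eq:quad}
0\to\widehat V\to H^2(V,\FF_2)\to\Lambda(V)\to0 .
\end{equation}
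Let $\Z/4=\langle t\rangle$ act on $V=\FF_2^3$ by $t(x_1,x_2,x_3)=(x_1,x_2+x_1,x_3+x_2)$. The plane $x_1=1$ is a single orbit, and $t^2$ fixes the plane $x_1=0$ pointwise. So the norm $1+t+t^2+t^3$ sends $x_2x_3+\ell$ to $x_1$, for every linear form $\ell$.

It follows that $t\mapsto\omega_{23}$, the polarization of $x_2x_3$, defines a derivation with values in $\Lambda(V)$ which does not lift to $H^2(V,\FF_2)$. Hence the connecting map $H^1(\Z/4,\Lambda(V))\to H^2(\Z/4,\widehat V)$ of \eqref{eq:quad} is non-zero.
\end{example}

\begin{example}\label{ex:klein}
An action of $(\Z/2)^2$ on $(\Z/2)^4$ with $d_2\neq0$ was found in \cite[Section 5]{GM}. We give a short verification of this phenomenon. Let $K=(\FF_4,+)$ act on $V=\FF_4^2$ by $s(v_1,v_2)=(v_1,v_2+sv_1)$. We have $H^*(K,\FF_4)=\FF_4[\xi,\eta]$, where $\xi(s)=s$ and $\eta(s)=s^2$. Let $W=(\Z/4)[X]/(X^2+X+1)$, so that $W/2W=\FF_4$. The Bockstein map for $W$ is the $\FF_4$-linear extension of $\Sq^1$. It sends $\xi$ to $\eta^2$ and $\eta$ to $\xi^2$, and hence $\xi\eta$ to $\xi^3+\eta^3$.

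For $s\in K$ and $c\in W$ put
\[
\tau_s(v,w)=\tfrac12\Tr(s^2v_1w_2),\qquad f_c(v)=\tfrac14\Tr(c\,\tilde v_1^{\,2}).
\]
The traces take values in $\Z/2$ and $\Z/4$, and $\tilde v_1\in W$ is any lift of $v_1$. The function $f_c$ is $K$-invariant and additive in $c$. Let $c(s,t)\in W$ be a normalized lift of the cocycle $st^2$, which represents $\xi\eta$. Then
\[
(\delta\tau)_{s,t}(v,w)=\tfrac12\Tr(st^2v_1w_1)=\partial f_{c(s,t)}(v,w).
\]
So $\bar\tau$ is a derivation, and $d_2(\bar\tau)$ is represented by $f_{\delta c}$. Write $\delta c=2e$, where $e$ represents $\xi^3+\eta^3$. We have $f_{2e}(v)=\frac12\Tr(ev_1^2)=\frac12\Tr(\bar ev_1)$, where $\bar e$ is the Galois conjugate of $e$. Conjugation exchanges $\xi$ and $\eta$, so $\bar e$ also represents $\xi^3+\eta^3$.

Writing characters as $\frac12\Tr(c_1v_1+c_2v_2)$ gives an exact sequence $0\to\FF_4\to\widehat V\to\FF_4\to0$, whose submodule is $c_2=0$. Its connecting map is multiplication by $\xi$. We have shown that $d_2(\bar\tau)$ is the image of $\xi^3+\eta^3$ in $H^3(K,\widehat V)$. This is non-zero because $\xi$ does not divide $\xi^3+\eta^3$.
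\end{example}

\begin{theorem}\label{thm:F}
Let $F$ be a finite group.
\begin{enumerate}
\item We have $d_2=0$ for every finite $F$-module $V$ if and only if $F$ has no subgroup isomorphic to $(\Z/2)^2$.
\item Formula \eqref{eq:split} holds for every finite $F$-module $V$ if and only if $4\nmid|F|$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first prove that the conditions are sufficient. We may assume that $V$ is a $2$-group. Let $P$ be a Sylow $2$-subgroup of $F$. The restriction $H^*(F,\widehat V)\to H^*(P,\widehat V)$ is injective.

If $F$ does not contain $(\Z/2)^2$, then $P$ is cyclic or generalized quaternion, and its cohomology has period dividing four \cite[Section VI.9]{Brown}. Periodicity and duality give isomorphisms, natural in $V$,
\[
H^3(P,\widehat V)\cong\widehat H^{-1}(P,\widehat V)\cong\Hom(\widehat H^0(P,V),\TT).
\]
Hence a class in $H^3(P,\widehat V)$ is zero if its restriction to each submodule $\langle v\rangle$, $v\in V^P$, is zero. Since $\Lambda(\langle v\rangle)=0$, naturality shows that $d_2=0$.

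If $4\nmid|F|$, it remains to split the inclusion $H^2(F,\widehat V)\to\cO(F,V)$. There is nothing to prove if $P=1$, so let $P=\langle t\rangle$ have order two. Restriction gives a homomorphism
\[
\cO(F,V)\to\prod_{tv=-v}\cO(P,\langle v\rangle)=\prod_{tv=-v}H^2(P,\widehat{\langle v\rangle}).
\]
It is injective on $H^2(F,\widehat V)$, because $H^2(P,\widehat V)$ is naturally dual to $\{v:tv=-v\}/(t-1)V$. Its target is a vector space over $\FF_2$. Composing with a linear projection onto the image of $H^2(F,\widehat V)$ gives the required retraction.

For necessity, let $K\leq F$, let $U$ be a finite $K$-module, and let $V=\operatorname{Ind}_K^FU$, with its $K$-equivariant projection $p:V\to U$. The composite
\[
\cores\circ\,p^*:H^j(K,\widehat U)\to H^j(K,\widehat V)\to H^j(F,\widehat V)
\]
is the isomorphism of Shapiro's lemma. Both $p^*$ and corestriction commute with connecting maps. Therefore, if $d_2$ is non-zero on a class $d\in H^1(K,\Lambda(U))$, it is non-zero on $\cores(p^*d)\in H^1(F,\Lambda(V))$. The same holds for the connecting map of \eqref{eq:quad} when $2U=0$.

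If $F$ contains $(\Z/2)^2$, Example \ref{ex:klein} now gives a module with $d_2\neq0$. For this module \eqref{eq:split} fails, by Remark \ref{rem:count}. Any other group of order divisible by four contains $\Z/4$. Then Example \ref{ex:cyclic} gives an elementary abelian $V$ and a derivation $d\in\Der(F,\Lambda(V))$ which does not lift to $H^2(V,\FF_2)$. Every element of $\cO(F,V)$ killed by $2$ comes from $\cO(F,V;\FF_2)$, by the long exact sequence of $0\to\FF_2\to\TT\xrightarrow{2}\TT\to0$. Its image under $\pi$ thus lifts to $H^2(V,\FF_2)$. So $d$ has no preimage killed by $2$, although $2d=0$. By Remark \ref{rem:count}, \eqref{eq:split} fails.
\end{proof}

\begin{corollary}
For an abelian group $V$, formula \eqref{eq:split} can fail only if $4$ divides $|F|$ and $8$ divides $|V|$. The differential $d_2$ can be non-zero only if $4$ divides $|F|$ and $16$ divides $|V|$. Both bounds are attained.
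\end{corollary}
\begin{proof}
Apply Theorems \ref{thm:V} and \ref{thm:F}. The bounds are attained in Examples \ref{ex:cyclic} and \ref{ex:klein}.
\end{proof}

\end{document}
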